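\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Tb}{\bar{T}}
\newcommand{\ES}{\mathbf{ES}}
\newcommand{\KS}{\mathbf{KS}}
\newcommand{\KSb}{\overline{\mathbf{KS}}}
\newcommand{\Hf}{H^1_{\mathrm{f}}}
\newcommand{\Hu}{H^1_{\mathrm{unr}}}
\newcommand{\Ht}{H^1_{\mathrm{tr}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
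\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\begin{document}
\title{The Tamagawa defect via Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uy\"ukboduk proved that a Tamagawa factor of a $p$-adic Galois
representation at a prime $\ell\neq p$ forces the Kolyvagin systems coming
from Euler systems to be divisible. We give a short proof which does not use
the structure theory of Kolyvagin systems. The global step takes place over
the residue field and needs one auxiliary prime; Nakayama's lemma then gives
the full divisibility. The argument also removes the freeness hypothesis from
the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and a finite extension of $\QQ_p$, with ring of integers
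$R$ and maximal ideal $\mm=\pi R$. Consider a continuous representation of
$G_\QQ$ on a free $R$-module $T$ of finite rank, ramified at finitely many
primes. Refining Kolyvagin's descent \cite{koly,r00}, Mazur and Rubin
\cite{mr04} attach a Kolyvagin system to each Euler system for $T$. This
system bounds a Selmer group, and the bound improves whenever the system can
be divided by $\pi$.

Tamagawa numbers are one source of such divisibility. For a prime
$\ell\neq p$, the $p$-part of the Tamagawa number of $T$ at $\ell$ is the
order of
\[
\Phi_\ell=\Hf(\QQ_\ell,T)/\Hu(\QQ_\ell,T).
\]
Mazur and Rubin showed that Kato's Kolyvagin system for an elliptic curve is
divisible by $p$ if some $\Phi_\ell$ is nonzero
(\cite{mr04} Proposition 6.2.6). B\"uy\"ukboduk extended this to general $T$
and to higher powers of $\pi$. His main theorem (\cite{kbb} Theorem A, stated
in full as Theorem 3.2 there) is the second assertion below.

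\begin{thma}
Under the hypotheses of \S\ref{hypo}, every Kolyvagin system obtained from an
Euler system lies in $\Ann_R(\Phi_\ell)\,\KS(T)$, where $\KS(T)$ is the module
of Kolyvagin systems. In particular it lies in $\mm^n\KS(T)$ if
$\Phi_\ell/\mm^n\Phi_\ell$ is free of positive rank over $R/\mm^n$.
\end{thma}

This is Theorem~\ref{main} below. The first assertion is stronger than the
second: if $\Phi_\ell\cong R/\mm\oplus R/\mm^2$, it gives $\mm^2$ in place of
$\mm$. For Kato's Euler system \cite{kato} we recover Theorem B of \cite{kbb}.

\begin{thmb}
Let $p>3$, and let $E_{/\QQ}$ be an elliptic curve whose $p$-adic
representation is surjective. Then
$\kappa^{\mathrm{Kato}}\in c_\ell\,\KS(T_p(E))$ for each $\ell\neq p$, where
$c_\ell$ is the Tamagawa number of $E$ at $\ell$.
\end{thmb}

As in \cite{mr04} and \cite{kbb}, the starting point is that a system $\kappa$
obtained by descent is unramified at $\ell$. The proof in \cite{kbb} puts the
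unramified condition on $T/\mm^nT$, shows that it is cartesian, and computes
its core rank. It then applies the theorems of Howard, Mazur and Rubin on
Kolyvagin systems of core rank zero and of core rank one.

We divide first, writing $\kappa=\pi^a\eps$ with $\eps$ nonzero modulo $\mm$.
One application of the reciprocity law shows that the localizations at $\ell$
of the classes of $\eps$ span $\Hf(\QQ_\ell,T)$ modulo $\mm$. By Nakayama's
lemma they generate it modulo every power of $\mm$. Since $\pi^a\eps$ is
unramified, $\pi^a$ kills $\Phi_\ell$.

Several ingredients have earlier sources. The idea of shrinking the local
condition at $\ell$ is that of \cite{mr04} Proposition 6.2.6 and Remark A.5,
and the use of reciprocity at an auxiliary prime is Kolyvagin's. Derived
classes are also divided by powers of $p$ in Jetchev's proof of the analogous
theorem for Heegner points \cite{jetchev}. Localizations of a primitive system
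at a fixed prime are used by Angurel \cite{angurel} to compute Fitting ideals.
Our contribution is the reduction of Theorem A to a spanning statement over
the residue field.

The product of all the Tamagawa factors has since been obtained under further
hypotheses, by Burungale, Castella, Grossi and Skinner \cite{bcgs} and
Castella and Sano \cite{cs} for elliptic curves, and by Sakamoto and Kurihara
(\cite{sk} Theorem 1.4) for general $T$. Those proofs combine Iwasawa theory
with the structure theory of Kolyvagin systems. We neither use nor reprove
their results.

\section{Technical Results}

\subsection{Basic Definitions}
We follow \cite{mr04} Chapters 1--3.

\subsubsection{Notation}
Put $\kk=R/\mm$, $T_k=T/\mm^kT$, $\Tb=T_1$ and $\Tb^*=\Hom(\Tb,\mu_p)$.
Dimensions are taken over $\kk$. Let $\iota:T_k\to T_{k+1}$ be the injection
given by multiplication by $\pi$. The set $\Sigma$ consists of $p$, $\infty$
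and the primes where $T$ ramifies. We write $I_v$ for the inertia group at a
prime $v$ and $\loc_v$ for localization. As $p$ is odd, the local $H^1$ at
$\infty$ always vanishes.

\subsubsection{Local conditions}\label{local}
For a prime $\ell\neq p$, set
\begin{align*}
\Hu(\QQ_\ell,T)&=\ker\{H^1(\QQ_\ell,T)\to H^1(I_\ell,T)\},\\
\Hf(\QQ_\ell,T)&=\ker\{H^1(\QQ_\ell,T)\to H^1(I_\ell,T\otimes\QQ_p)\}.
\end{align*}
The quotient $\Phi_\ell=\Hf/\Hu$ is finite, and is zero if $\ell\notin\Sigma$.
The $R$-modules $H^1(\QQ_\ell,T)$ and $H^1(I_\ell,T)$ are finitely generated.
See \cite{r00} Lemma 1.3.5 and Proposition B.2.7.

Let $\PP_k$ be the set of primes $q\notin\Sigma$ such that $q-1\in\mm^k$ and
$T_k/(\Fr_q-1)T_k$ is free of rank one over $R/\mm^k$. Let $\NN_k$ be the set
of squarefree products of these primes, including $1$. For $q\in\PP_k$ there
is a splitting into unramified and transverse parts
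\begin{equation}\label{split}
H^1(\QQ_q,T_k)=\Hf(\QQ_q,T_k)\oplus\Ht(\QQ_q,T_k),
\end{equation}
each free of rank one over $R/\mm^k$. We fix a generator of each
$(\ZZ/q\ZZ)^\times$. The summands are then functorially identified with
$T_k/(\Fr_q-1)T_k$ and $T_k^{\Fr_q=1}$, and the finite-singular map is an
isomorphism $\phi_q$ from the first to the second (\cite{mr04} \S1.2). It is
given by a polynomial in $\Fr_q^{-1}$ that can be chosen independently of $k$.
So for $q\in\PP_{k+1}$ the map $\phi_q$ commutes with reduction and with
$\iota$. Also $\iota$ is injective on $\Ht(\QQ_q,T_k)=T_k^{\Fr_q=1}$.

\subsubsection{Selmer structures and Kolyvagin systems}
The canonical Selmer structure $\FF$ on $T$ has local condition
$\Hf(\QQ_\ell,T)$ at $\ell\neq p$ and $H^1(\QQ_p,T)$ at $p$. Its local
conditions on $T_k$ are the images of these. For a Selmer structure $\GG$ on
$T_k$ and $r\in\NN_k$, the structure $\GG(r)$ is transverse at the primes
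dividing $r$ and agrees with $\GG$ elsewhere. The dual structure $\GG^*$
consists of the orthogonal complements under the local Tate pairings
$\langle\,,\rangle_v$. For $\GG$ on $\Tb$ we put
\[
\delta(\GG)=\dim H^1_{\GG}(\QQ,\Tb)-\dim H^1_{\GG^*}(\QQ,\Tb^*).
\]

For $j\geq k$, let $\KS(T_k,\PP_j)$ be the module of families
$(\kappa_r)_{r\in\NN_j}$ with $\kappa_r\in H^1_{\FF(r)}(\QQ,T_k)$ and
\begin{equation}\label{ksrel}
\loc_q\kappa_{rq}=\phi_q(\loc_q\kappa_r)
\qquad(q\text{ prime},\ rq\in\NN_j).
\end{equation}
The module of generalized Kolyvagin systems is
\[
\KSb(T)=\varprojlim_k\varinjlim_j\KS(T_k,\PP_j).
\]
The $k$-th component of $\kappa\in\KSb(T)$ is written $\kappa^{(k)}$. We call
$\kappa$ \emph{primitive} if $\kappa^{(1)}\neq0$.

\subsection{Hypotheses}\label{hypo}
Fix a set of primes $\PP$. Throughout we keep the hypotheses of \cite{kbb},
which come from \cite{mr04} \S3.5.
\begin{description}
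\item[H1] $\Tb$ is absolutely irreducible.
\item[H2] Some $\tau\in G_{\QQ(\mu_{p^\infty})}$ has $T/(\tau-1)T\cong R$.
\item[H3] $H^1(\Omega/\QQ,\Tb)=H^1(\Omega/\QQ,\Tb^*)=0$, where
$\Omega=\QQ(T,\mu_{p^\infty})$.
\item[H4] $p\geq5$, or $\Hom_{\kk[G_\QQ]}(\Tb,\Tb^*)=0$.
\item[H5] $\PP_t\subset\PP\subset\PP_1$ for some $t$.
\end{description}
We also assume that the core Selmer rank $\chi(T,\FF)$ is one, which means
that $\delta(\FF)=1$ (see \cite{mr16} Definition 3.4).

By \textbf{H5}, our $\KSb(T)$ is the module $\KSb(T,\FF,\PP)$ in which the
descent map takes its values. In \cite{kbb} this map is regarded as landing in
$\KS(T)=\KS(T,\FF,\PP)$ by means of the natural isomorphism
$\KS(T)\cong\KSb(T)$ of \cite{mr04} Proposition 5.2.9. Theorems A and B are to
be read in the same way. They are thus statements about $\KSb(T)$, and neither
this isomorphism nor \textbf{H4} enters our arguments.

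\subsection{Results of Mazur and Rubin}

\subsubsection{Selmer groups}
We use three standard facts. The first is the reciprocity law: for
$x\in H^1(\QQ,\Tb)$ and $y\in H^1(\QQ,\Tb^*)$,
\begin{equation}\label{rec}
\sum_v\langle\loc_vx,\loc_vy\rangle_v=0.
\end{equation}
The second is the Greenberg--Wiles formula (\cite{wi} Proposition 1.6,
\cite{mr04} Proposition 2.3.5). For any Selmer structure $\GG$ on $\Tb$ it
gives
\begin{equation}\label{gw}
\delta(\GG)-\delta(\FF)=
\sum_v\bigl(\dim H^1_\GG(\QQ_v,\Tb)-\dim H^1_\FF(\QQ_v,\Tb)\bigr).
\end{equation}
The third is that, for $r\in\NN_{k+1}$, the cohomology sequence of
$0\to T_k\to T_{k+1}\to\Tb\to0$ restricts to an exact sequence
\begin{equation}\label{exact}
0\lra H^1_{\FF(r)}(\QQ,T_k)\stackrel{\iota}{\lra}
H^1_{\FF(r)}(\QQ,T_{k+1})\lra H^1_{\FF(r)}(\QQ,\Tb).
\end{equation}
This is a diagram chase, using that $\Tb^{G_\QQ}=0$ and that each
$H^1(\QQ_v,T)/H^1_\FF(\QQ_v,T)$ is torsion-free. See \cite{mr04} Lemma 3.5.4
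and \S3.7, or \cite{mr16} Remark 3.2 and Proposition 3.3(i).

\subsubsection{Auxiliary primes}
The next lemma is an easy case of \cite{mr04} Proposition 3.6.1. We recall its
proof.

\begin{lemma}\label{cheb}
Let $x\in H^1(\QQ,\Tb)$ and $y\in H^1(\QQ,\Tb^*)$ be nonzero. For every $j$,
infinitely many $q\in\PP_j$ satisfy $\loc_qx\neq0$ and $\loc_qy\neq0$.
\end{lemma}

\begin{proof}
Represent $x$ and $y$ by cocycles. The homomorphism $x|_{G_\Omega}$ is nonzero
by \textbf{H3}, so its image spans $\Tb$ by \textbf{H1}. It therefore remains
nonzero modulo $(\tau-1)\Tb$. Since $x(\gamma\tau)=x(\gamma)+x(\tau)$ for
$\gamma\in G_\Omega$, the $\gamma$ with $x(\gamma\tau)\in(\tau-1)\Tb$ form a
set of measure at most $1/p$ in $G_\Omega$. The same holds for $y$ and
$\Tb^*$. As $p>2$, some $\gamma$ avoids both sets. By Chebotarev's theorem,
infinitely many $q\notin\Sigma$ have Frobenius $\gamma\tau$ in a finite Galois
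extension of $\QQ$ which contains $\QQ(T_j,\mu_{p^j})$ and through which both
cocycles factor. These primes lie in $\PP_j$ by \textbf{H2}, and neither
cocycle is a coboundary on their decomposition groups.
\end{proof}

\subsubsection{Euler systems and the descent map}\label{descent}
Let $\mathcal K/\QQ$ be an abelian extension containing every abelian
$p$-extension of $\QQ$ unramified outside $\PP\cup\{p\}$. Let $\ES(T)$ be the
module of Euler systems $\mathbf c=(c_K)$ for $(T,\PP,\mathcal K)$, as in
\cite{mr04} Definition 3.2.2. The classes $c_K\in H^1(K,T)$ are indexed by the
number fields $K\subset\mathcal K$, and are norm compatible along the
cyclotomic $\ZZ_p$-extension of each $K$.

Theorem 3.2.4 of \cite{mr04} constructs the descent map $\ES(T)\to\KSb(T)$
provided that $\Fr_q^{p^i}-1$ is injective on $T$ for all $q\in\PP$ and
$i\geq0$. As in \cite{kbb}, this is assumed whenever the map is mentioned. We
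need only the shape of the construction (\cite{mr04} Appendix A and \cite{r00}
\S4.4). Suppose $\mathbf c\mapsto\kappa$. For $j$ large, $\kappa^{(k)}$ is
represented by a family $(\kappa_r)_{r\in\NN_j}$ with these properties:
\begin{itemize}
\item[(a)] $\kappa_r$ is an $R$-linear combination of Kolyvagin's derivative
classes $d_s\in H^1(\QQ,T_k)$ for $s\mid r$;
\item[(b)] the restriction of $d_s$ to the maximal $p$-extension $\QQ(s)$ of
$\QQ$ in $\QQ(\mu_s)$ is the reduction of $D_sc_{\QQ(s)}$, for an element
$D_s\in R[\Gal(\QQ(s)/\QQ)]$.
\end{itemize}

\subsection{Localizations of a primitive Kolyvagin system}
In this subsection $\ell\neq p$ is a prime in $\Sigma$.

\begin{lemma}\label{divide}
Every nonzero $\kappa\in\KSb(T)$ equals $\pi^a\eps$ for some $a\geq0$ and some
primitive $\eps\in\KSb(T)$.
\end{lemma}

\begin{proof}
If $\kappa^{(k)}\neq0$ then $\pi^k$ does not divide $\kappa$. So it suffices
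to show that a system $\kappa$ with $\kappa^{(1)}=0$ is divisible by $\pi$.
Represent $\kappa^{(k+1)}$ by a family $(\kappa_r)$ whose reduction modulo
$\mm$ is zero. By \eqref{exact}, $\kappa_r=\iota\eta_r$ for a unique
$\eta_r\in H^1_{\FF(r)}(\QQ,T_k)$. The $\eta_r$ satisfy \eqref{ksrel}, because
$\iota$ commutes with $\phi_q$ and is injective on $\Ht$. By uniqueness these
families are compatible as $k$ varies. They define $\eta\in\KSb(T)$, and
$\pi\eta^{(k+1)}=\iota\eta^{(k)}=\kappa^{(k+1)}$ for all $k$.
\end{proof}

\begin{prop}\label{span}
If $\eps\in\KS(\Tb,\PP_j)$ is nonzero, then the classes $\loc_\ell\eps_r$ with
$r\in\NN_j$ span $H^1_\FF(\QQ_\ell,\Tb)$.
\end{prop}

\begin{proof}
Let $\GG$ be the Selmer structure on $\Tb$ whose condition at $\ell$ is the
span of these classes, and which agrees with $\FF$ elsewhere. Then
$\eps_s\in H^1_{\GG(s)}(\QQ,\Tb)$ for all $s\in\NN_j$. Suppose the span is a
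proper subspace, and choose $r$ with $\eps_r\neq0$. The summands in
\eqref{split} have the same dimension, so \eqref{gw} gives
$\delta(\GG(r))<\delta(\FF)=1$. As $H^1_{\GG(r)}(\QQ,\Tb)$ contains $\eps_r$,
there is a nonzero $y\in H^1_{\GG(r)^*}(\QQ,\Tb^*)$.

By Lemma~\ref{cheb}, choose $q\in\PP_j$ not dividing $r$ such that
$\loc_q\eps_r$ and $\loc_qy$ are nonzero. By \eqref{ksrel}, $\loc_q\eps_{rq}$
spans the line $\Ht(\QQ_q,\Tb)$. The structures $\GG(rq)$ and $\GG(r)$ agree
away from $q$, so every $\kk$-multiple of $\eps_{rq}$ pairs trivially with $y$
at each $v\neq q$. By \eqref{rec} it also does so at $q$. Thus $\loc_qy$ is
orthogonal to $\Ht(\QQ_q,\Tb)$. It is orthogonal to $\Hf(\QQ_q,\Tb)$ as well,
this being the condition of $\GG(r)$ at $q$. Now \eqref{split} and local
duality give $\loc_qy=0$, a contradiction.
\end{proof}

\begin{define}
A system $\kappa\in\KSb(T)$ is \emph{unramified at $\ell$} if each
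$\kappa^{(k)}$ has a representative all of whose classes restrict to zero in
$H^1(I_\ell,T_k)$.
\end{define}

\begin{thm}\label{criterion}
A system $\kappa\in\KSb(T)$ is unramified at $\ell$ if and only if
$\kappa\in\Ann_R(\Phi_\ell)\,\KSb(T)$.
\end{thm}

\begin{proof}
Put $L=\Hf(\QQ_\ell,T)$. The localization at $\ell$ of any class in a
Kolyvagin system lifts to $L$, and $\Ann_R(\Phi_\ell)L\subset\Hu(\QQ_\ell,T)$.
This proves the ``if'' part.

Conversely, let $\kappa\neq0$ be unramified at $\ell$, and write
$\kappa=\pi^a\eps$ as in Lemma~\ref{divide}. Since $H^1(\QQ_\ell,T)/L$ is
torsion-free, $L\cap\pi H^1(\QQ_\ell,T)=\pi L$. Hence reduction identifies
$L/\pi L$ with $H^1_\FF(\QQ_\ell,\Tb)$.

Fix $k$. Represent $\eps^{(k)}$ by $(\eps_r)_{r\in\NN_j}$, with $j$ so large
that every $\pi^a\eps_r$ vanishes in $H^1(I_\ell,T_k)$. Lift each
$\loc_\ell\eps_r$ to an element $x_r\in L$. As $\eps$ is primitive, the family
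$(\eps_r)$ has nonzero image in $\KS(\Tb,\PP_j)$, so the $x_r$ span $L/\pi L$
by Proposition~\ref{span}. By Nakayama's lemma they generate $L$. Therefore
all of $\pi^aL$ maps to zero in $H^1(I_\ell,T_k)$.

This holds for every $k$, so the image of $\pi^aL$ in $H^1(I_\ell,T)$ lies in
$\bigcap_k\pi^kH^1(I_\ell,T)=0$. That is, $\pi^a\Phi_\ell=0$.
\end{proof}

\section{Applications}

\begin{thm}\label{main}
Assume \textup{\textbf{H1}--\textbf{H5}} and $\chi(T,\FF)=1$. For every prime
$\ell\neq p$,
\[
\im\bigl(\ES(T)\to\KSb(T)\bigr)\subset\Ann_R(\Phi_\ell)\,\KSb(T).
\]
If $\Phi_\ell/\mm^n\Phi_\ell$ is free of positive rank over $R/\mm^n$, then
this image is contained in $\mm^n\KSb(T)$.
\end{thm}

\begin{proof}
We may assume $\ell\in\Sigma$, since otherwise $\Phi_\ell=0$. Let
$\mathbf c\mapsto\kappa$, with notation as in \S\ref{descent}. Classes that
are norm compatible along a cyclotomic $\ZZ_p$-extension are unramified away
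from $p$ (\cite{r00} Corollary B.3.5). So $c_{\QQ(s)}$, and hence
$D_sc_{\QQ(s)}$, is unramified at every place above $\ell$. As $\ell\nmid s$,
we have $I_\ell\subset G_{\QQ(s)}$, and (b) shows that $d_s$ vanishes in
$H^1(I_\ell,T_k)$. By (a), $\kappa$ is unramified at $\ell$.
Theorem~\ref{criterion} now gives the first assertion. Under the hypothesis of
the second,
$\Ann_R(\Phi_\ell)\subset\Ann_R(\Phi_\ell/\mm^n\Phi_\ell)=\mm^n$.
\end{proof}

Theorem~\ref{criterion} also applies to Kolyvagin systems over the cyclotomic
Iwasawa algebra $\Lambda$, in the sense of \cite{kbblambda}. Compare
\cite{kbb} Theorem 3.3.

\begin{cor}
The specialization to $T$ of a Kolyvagin system for $T\otimes\Lambda$ lies in
$\Ann_R(\Phi_\ell)\,\KSb(T)$ for every prime $\ell\neq p$.
\end{cor}

\begin{proof}
Again let $\ell\in\Sigma$. The localizations at $\ell$ of the specialized
classes come from $H^1(\QQ_\ell,T\otimes\Lambda)$, every element of which is
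unramified (\cite{mr04} Lemma 5.3.1). Apply Theorem~\ref{criterion}.
\end{proof}

We turn to elliptic curves.

\begin{proof}[Proof of Theorem B]
Take $R=\ZZ_p$ and $T=T_p(E)$. The hypotheses of \S\ref{hypo} hold for a
suitable $\PP$, and $\kappa^{\mathrm{Kato}}$ is the image of an Euler system
(\cite{mr04} \S6.2). We may assume that $p\mid c_\ell$. Then $c_\ell>4$, so
$E_{/\QQ_\ell}$ is a Tate curve whose parameter has valuation $c_\ell$
(\cite{silverman} \S\S C.14--C.15). For $W=E[p^\infty]$, uniformization gives
an exact sequence of $G_{\QQ_\ell}$-modules
\[
0\lra\mu_{p^\infty}\lra W\lra\QQ_p/\ZZ_p\lra0.
\]
Its connecting map
$\QQ_p/\ZZ_p\to H^1(I_\ell,\mu_{p^\infty})=\QQ_p/\ZZ_p$ is multiplication by
$c_\ell$. So $W^{I_\ell}/(W^{I_\ell})_{\mathrm{div}}\cong\ZZ_p/c_\ell\ZZ_p$,
with trivial Frobenius action. By \cite{r00} Lemma 1.3.5, $\Phi_\ell$ is
isomorphic to the Frobenius invariants of this quotient. Hence
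$\Ann_R(\Phi_\ell)=c_\ell\ZZ_p$, and Theorem~\ref{main} applies.
\end{proof}

The bound for the Tate--Shafarevich group in \cite{kbb} Theorem C is deduced
there from Theorem B and Kato's calculations, and that deduction is unchanged.

\section{Concluding Remarks}

\subsection{The freeness hypothesis}
In \cite{kbb}, the freeness of $\Phi_\ell/\mm^n\Phi_\ell$ makes the unramified
condition cartesian on the quotients of $T/\mm^nT$. This is needed to define
its core rank and to apply the vanishing theorem in core rank zero. Here a
local condition is modified only on $\Tb$, where every subspace is allowed, so
the hypothesis has no role.

Lemma~\ref{divide} could be deduced from the theorem that $\KS(T)$ is free of
rank one with a primitive generator, and Proposition~\ref{span} from the
vanishing theorem over a field (\cite{mr04} Theorems 5.2.10 and 4.2.2). The
direct proofs above avoid both theorems. In particular they need no core
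vertices, no induction on the size of a Selmer group, and no existence theorem
for Kolyvagin systems.

\subsection{Several Tamagawa factors}
Write $\Ann_R(\Phi_\ell)=\mm^{e_\ell}$, and let $e$ be the largest of the
$e_\ell$. By Theorem~\ref{criterion}, the systems unramified at every prime
$\ell\neq p$ in $\Sigma$ are exactly the elements of $\mm^e\KSb(T)$. So
Theorem~\ref{main} is the most that follows from the unramifiedness of the
derived classes alone. To reach the product of the Tamagawa factors one must
use more information about the Euler system, as is done in \cite{bcgs,cs,sk}.

\end{document}
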